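# MILNOR FIBERS, RESONANT WEIGHTS AND GRADIENT MAPS

Claude

*Autonomous unpublished manuscript*

## 1. The main results

Let $h_1,\dots,h_s\in\mathbb C[x_0,\dots,x_n]$, with $n,s>0$, be pairwise non-proportional irreducible forms of degrees $d_1,\dots,d_s$. Write $h$ for their product, $N\subset\mathbb C^{n+1}$ for its zero set, and $D(h)\subset\mathbb P^n$ for the open set $h\ne0$. Let $f$ be any non-zero form of degree $e>0$, with Milnor fiber $F=f^{-1}(1)$.

A weight $m\in\mathbb C^s$ defines a multivalued function $h^m=\prod h_i^{m_i}$ of degree $|m|=\sum m_id_i$. Its critical points on $F\setminus N$ are the zeros of the restriction of
$$\omega_m=\sum m_i\,dh_i/h_i .$$
We denote by $c(f,m)$ the sum of the Milnor numbers of the isolated critical points. For $m=(1,\dots,1)$ the critical points are those of $g=h\bar h$, and $g$ is a Morse function exactly when they are all non-degenerate.

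Completing work of Orlik and Terao [OT1], Dimca [D1, Theorem 2 and Remark 8] proved that for a hyperplane arrangement, positive integer weights and a generic $f$, the critical points are non-degenerate and
$$c(f,m)=(-1)^n\chi(F\setminus N).\tag{1}$$
Several other sufficient conditions for (1) are now known. Dimca and Papadima [DP, Theorem 3] allow any $h$, with $f$ generic and all weights equal to one. Fassarella and Pereira [FP] take $f$ generic and linear, and allow complex weights for which no residue vanishes on a resolution. The results of Franecki–Kapranov [FK] and Huh [H] give (1) for an essential arrangement and any $f$, but only for generic $m$, so they do not apply to $g$.

Our main result is a necessary and sufficient condition, valid for every weight. Put $U=D(fh)$ and consider the units $u_i=h_i^e/f^{d_i}$ on $U$. Let $Y$ be a smooth projective compactification of $U$ whose boundary $D$ has simple normal crossings. We treat two situations.

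**(ESS)** Some $n+1$ of the $h_i$ are independent linear forms, as happens for an essential arrangement. Both $f$ and $Y$ are arbitrary.

**(TR)** The polynomial $h$ is arbitrary, and $\pi:Y\to\mathbb P^n$ is an embedded resolution of $h=0$ which is an isomorphism over $D(h)$. The divisor of $\pi^*f$ is smooth and transversal to all the strata of $\pi^{-1}(h=0)$.

For a component $E$ of $D$, let $E^\circ$ be the complement in $E$ of the other components. Let $a_E=(\operatorname{ord}_Eu_i)_i\in\mathbb Z^s$, and let $\nu_E$ be the greatest common divisor of the entries of $a_E$. Define
$$\rho(m)=(-1)^{n-1}\sum_{a_E\cdot m=0}\nu_E\,\chi(E^\circ).$$

**Theorem 1.** *Assume (ESS) or (TR), and let $m\in\mathbb C^s$ be arbitrary.*

*(i) One has $c(f,m)\le(-1)^n\chi(F\setminus N)$. In particular (1) holds if $\chi(F\setminus N)=0$.*

*(ii) Suppose $\chi(F\setminus N)\ne0$. Then (1) holds if and only if $\rho(m)=0$ and, in case (TR), $|m|\neq0$. When it holds, all the critical points are isolated. The weights for which it fails form a finite union of rational hyperplanes.*

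*(iii) For any $h$ and any fixed $m$ with $|m|\ne0$, a generic $f$ satisfies (TR) and gives only non-degenerate critical points.*

The substance is in (ii). For an essential arrangement it decides whether Dimca's formula holds for any given $f$, even one that is non-reduced or shares factors with $h$. In case (TR), positive weights make the sum defining $\rho(m)$ empty, and one recovers the counts in [D1] and [DP].

The closest earlier result is due to Sattelberger and van der Veer [SV]. For a schön very affine variety with a tropical compactification, they determine the codimension one part of the set of weights at which critical points escape to the boundary. It consists of the hyperplanes $a_E\cdot m=0$ with $\chi(E^\circ)\ne0$. Their proof needs the forms $du_i/u_i$ to generate the logarithmic cotangent bundle along $D$. We make no such assumption, and the multiplicities $\nu_E$ then become necessary, see Remark 9.

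Let $\operatorname{grad}(h^m):\mathbb P^n\dashrightarrow\mathbb P^n$ be the map given by the coefficients of $\omega_m$. Taking $e=1$ gives the exact range of weights for which the invariance of its degree, proved in [DP] and [FP], holds.

**Corollary 2.** *For all $h$ and $m\neq 0$ one has $\deg\operatorname{grad}(h^m)\le\deg\operatorname{grad}(h)$. If the right side is positive and $|m|\ne0$, equality holds if and only if $\rho(m)=0$, where $f$ is a generic linear form. If $|m|=0$, the same criterion applies to $h^mx_{n+1}$.*

Outside the cases (ESS) and (TR), even the inequality (i) can fail, see Remark 9. What survives is a bound by the Betti number studied in [OT1].

**Proposition 3.** *For all $h$, $f$ and $m$ one has $c(f,m)\le b_n(F,F\cap N)$.*

For arrangements we can also count the critical points when (1) fails, and we can do so in any characteristic. Let $K$ be an algebraically closed field and $V=K^{n+1}$. Let $\mathcal A$ be an arrangement of $d>0$ distinct hyperplanes $H_i=\ker\ell_i$ in $V$, with union $N$ and weights $m_i\in K^*$. The form $\omega_m$ is now the map
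$$\gamma:V\setminus N\to V^*,\qquad \gamma(x)=\sum m_i\,\ell_i/\ell_i(x).$$
Being homogeneous of degree $-1$, it has the same degree as its projectivization. Degrees are those of function field extensions, and are zero for non-dominant maps.

Let $L(\mathcal A)$ be the lattice of edges, that is of intersections of hyperplanes, including $V$. Let $\mu$ be its Möbius function. The hyperplanes containing an edge $X$ form an essential arrangement $\mathcal A_X$ in $V/X$. We write $m_X$ for its total weight, $\gamma_X$ for its gradient map and $\delta_X=\deg\gamma_X$, with $\delta_V=1$. An edge $X\ne V$ is *dense* if $\mathcal A_X$ is irreducible, that is, not a product.

**Theorem 4.** *Assume that $|m|$ and $e$ are non-zero in $K$. For a generic $f$, the zero scheme of $\omega_m$ on $F\setminus N$ is finite, of length*
$$c(f,m)=\sum_{X\in L(\mathcal A)}\delta_X\,(e-1)^{\dim X}\qquad(0^0=1).$$

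**Theorem 5.** *Let $\mathcal A$ be essential, with arbitrary weights in $K^*$.*

*(i) The map $\gamma$ is dominant.*

*(ii) One has $\deg\gamma\le|\mu(0)|$, with equality if and only if $m_X\ne0$ for every dense edge $X$.*

*(iii) The map $\gamma$ is birational if and only if each irreducible factor of $\mathcal A$ either has rank one, or has rank two and total weight zero.*

The count in Theorem 4 therefore satisfies
$$\sum_X(e-1)^{\dim X}\ \le\ c(f,m)\ \le\ \sum_X|\mu(X)|\,(e-1)^{\dim X},$$
and Theorem 5 describes both cases of equality. Over $\mathbb C$ the upper bound is $(-1)^n\chi(F\setminus N)$, and $|\mu(0)|$ is the Betti number $b_n$ of the projective complement. So Theorem 5 extends [D1, Theorem 1] to all weights and all characteristics.

For positive integer weights over $\mathbb C$, claim (iii) is due to Dimca–Papadima [DP, Corollary 4], see also Bruno [Br]. For lines in the complex plane with complex weights, the examples are given and the classification is announced in [FP]. Reduced line arrangements in positive characteristic are treated by Bignalet-Cazalet [Bi]. We know of no earlier classification in higher dimension for arbitrary weights or in positive characteristic.

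Section 2 expresses $\rho$ as an intersection number with a polar curve. Section 3 proves Theorem 1, Corollary 2 and Proposition 3. Sections 4 and 5 are independent of these and prove Theorems 4 and 5. Remark 14 shows that the numbers $\delta_X$ are not determined by the weighted lattice.

## 2. Polar curves and residues

We assume (ESS) or (TR). The $e$-sheeted covering $F\setminus N\to U$ pulls back the form
$$\theta_m=\sum m_i\,du_i/u_i$$
to $e\,\omega_m$. It is therefore enough to compare the zeros of $\theta_m$ on $U$ with $(-1)^n\chi(U)$.

The form $\theta_m$ is a section of $\mathcal E=\Omega^1_Y(\log D)$ with residue $a_E\cdot m$ along $E$. If this residue is non-zero, the section has no zero on $E$. The logarithmic Gauss–Bonnet formula and the residue sequence on $E$ give
$$\int_Yc_n(\mathcal E)=(-1)^n\chi(U),\qquad\int_Ec_{n-1}(\mathcal E)=(-1)^{n-1}\chi(E^\circ).\tag{2}$$

**Lemma 6.** *All the vectors $a_E$ are non-zero. In case (ESS), if $E$ meets $E'$, then $a_{E'}$ is not a negative multiple of $a_E$. In case (TR), each $a_E$ either equals $-(d_1,\dots,d_s)$ or has non-negative entries.*

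*Proof.* In case (TR), the components of $\pi^*f=0$ give $-(d_1,\dots,d_s)$. The other components give $e\,(\operatorname{ord}_E\pi^*h_i)_i\ne0$.

In case (ESS), the $h_i$ embed $F\setminus N$ as a closed subvariety of $(\mathbb C^*)^s$. Hence $u=(u_i):U\to(\mathbb C^*)^s$ is proper. Suppose $pa_E+p'a_{E'}=0$ with integers $p,p'>0$. Take an arc through a general point of $E\cap E'$ with contact orders $p,p'$. It leaves every compact subset of $U$, while its image under $u$ converges in the torus. This contradicts properness. An arc transversal to $E$ excludes $a_E=0$ in the same way. ∎

We need to let $f$ vary in case (TR). There, let $\Sigma$ be the Zariski open set of forms of degree $e$ satisfying (TR) for the given $\pi$. It is dense by Bertini's theorem. By (2), neither $\chi(U)$ nor the numbers $\chi(E^\circ)$ depend on the point of $\Sigma$. In case (ESS), put $\Sigma=\{f\}$. Set
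$$\mathcal U=\{(x,f')\in D(h)\times\Sigma: f'(x)\neq0\},\qquad B=\Sigma\times\mathbb C^s .$$
Let $\mathcal C\subset\mathcal U\times\mathbb C^s$ be the scheme of zeros of the forms $\theta_m$. Let $B^\circ\subset B$ be the dense open set where all the residues $a_E\cdot m$ are non-zero.

**Lemma 7.** *(i) Over $B^\circ$, the map $\mathcal C\to B$ is finite and flat of degree $(-1)^n\chi(U)$.*

*(ii) Suppose $\chi(U)\ne0$. In case (ESS), $\mathcal C$ is irreducible of dimension $s$. In case (TR), its part over $|m|\ne0$ is irreducible.*

*Proof.* Claim (i) is the argument of [CHKS]. Over $B^\circ$ the sections $\theta_m$ have no zeros on the boundary. So the map is proper and affine, hence finite. Its source is cut out by $n$ equations in a smooth family of relative dimension $n$, so it is flat. The degree is given by (2).

In case (ESS) the forms $du_i/u_i$ span every cotangent space of $U$. Thus $\mathcal C$ is a vector bundle of rank $s-n$ over $U$.

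For $|m|\ne0$, Euler's formula shows that the critical scheme on $F\setminus N$ is the subscheme of $\mathbb C^{n+1}\setminus N$ defined by
$$\omega_m(x)=\frac{|m|}{e}\,df(x).\tag{3}$$
Note that (3) implies $f(x)=1$. For $x\ne0$ the linear map $f\mapsto df(x)$ is surjective. Hence the solutions $(x,f,m)$ of (3) form an affine bundle over $(\mathbb C^{n+1}\setminus N)\times\{|m|\ne0\}$. In case (TR), an open subset of this bundle maps onto the part of $\mathcal C$ in question. ∎

For a primitive vector $v\in\mathbb Z^s$, put
$$\Delta_v=\sum_{a_E=\nu_Ev}\nu_EE,\qquad \rho_v=(-1)^{n-1}\sum_{a_E=\nu_Ev}\nu_E\,\chi(E^\circ).$$
Then $\rho(m)=\sum_{v\cdot m=0}\rho_v$. The terms of $\rho_v$ can have either sign, but their sum has a geometric meaning. Local relatives of the next result are the description of polar quotients of plane curves in [LMW] and of slopes of Bernstein–Sato ideals in [M].

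**Proposition 8.** *Suppose $\chi(U)\ne0$. In case (TR), suppose also that $v$ is not proportional to $(d_1,\dots,d_s)$. Let $m$ be a general point of the hyperplane $v^\perp$, and let $w$ satisfy $a_E\cdot w\ne0$ for all $E$.*

*Then $\rho_v$ and $\rho_{-v}$ are non-negative. They both vanish if and only if the zeros of $\theta_{m+\tau w}$ stay in a compact subset of $U$ as $\tau\to0$, $\tau\ne0$.*

*Proof.* Since $m$ is general, $a_E\cdot m=0$ only for the components of $\Delta_v+\Delta_{-v}$. In case (ESS), $\theta_m$ also has finitely many zeros on $U$. Indeed, by Lemma 7 the inverse image of $v^\perp$ in $\mathcal C$ has dimension at most $s-1$.

View $\theta_m+\tau\theta_w$ as a section of $\mathcal E\boxtimes\mathcal O(1)$ on $Y\times\mathbb P^1$, with zero scheme $Z$. Let $J\subset\mathbb P^1$ be the finite set of values of $\tau$ for which some residue vanishes. Over $\mathbb P^1\setminus J$ the scheme $Z$ is finite and flat, and it misses the boundary. The closure of its fundamental cycle is an effective $1$-cycle $\Gamma$, the *polar curve* of the pencil.

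The localized top Chern class [F, Proposition 14.1] is a $1$-cycle class on $Z$ which agrees with $\Gamma$ over $\mathbb P^1\setminus J$. Hence
$$c_n(\mathcal E\boxtimes\mathcal O(1))=\Gamma+\sum_{\tau\in J}\alpha_\tau,$$
where $\alpha_\tau$ is a $1$-cycle supported on the fiber $Z_\tau$. The divisor $\Delta_v\times\mathbb P^1$, which we also denote by $\Delta_v$, meets $Z$ only over $\tau=0$. Intersecting with it and using (2), we find
$$\rho_v=\Delta_v\cdot\Gamma+\Delta_v\cdot\alpha_0 .$$

We claim that $\Delta_v\cdot C=0$ for every irreducible curve $C\subset Z_0$. Choose $b\in\mathbb Z^s$ with $b\cdot v=1$. The divisor of $\prod u_i^{b_i}$ is $\Delta_v-\Delta_{-v}$ plus components which miss $Z_0$. Therefore
$$\Delta_v\cdot C=\Delta_{-v}\cdot C .$$
In case (TR), one of these two divisors is zero by Lemma 6. In case (ESS), the curve $C$ lies in $D$, hence in one of the two divisors, and by Lemma 6 it misses the other. This proves the claim.

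Thus $\rho_v=\Delta_v\cdot\Gamma$, and likewise $\rho_{-v}=\Delta_{-v}\cdot\Gamma$. No component of $\Gamma$ lies in the boundary. So both numbers are non-negative, and both vanish exactly when $\Gamma$ misses $D\times\{0\}$. ∎

## 3. Proof of Theorem 1

We use the conservation of multiplicity: in a small ball around an isolated zero, every sufficiently close form has finitely many zeros, with the same total multiplicity. Since $B^\circ$ is dense, this and Lemma 7 (i) prove claim (i).

For (iii), fix $m$. The solutions $(x,f)$ of (3) form a smooth variety of the same dimension as the space of forms. By generic smoothness, its fiber over a generic $f$ is finite and reduced.

We turn to (ii), so $\chi(U)\ne0$. Let $\varphi_1,\dots,\varphi_q$ be the functions $x^\alpha/(f'h)$ on $\mathcal U$, where $x^\alpha$ runs through the monomials of degree $\deg(fh)$. They embed $\mathcal U$ as a closed subset of $\Sigma\times\mathbb C^q$. For $b\in B^\circ$ define
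$$P_j(b;z)=\prod_{p\in\mathcal C_b}\bigl(z-\varphi_j(p)\bigr),$$
each point being repeated according to its multiplicity. By Lemma 7 (i), the coefficients of these monic polynomials are regular on $B^\circ$. As rational functions on the smooth variety $B$, they can have poles only along the divisors $\Sigma\times a_E^\perp$. This lets us argue in codimension one, as in Jelonek's work on non-properness sets [J].

*Sufficiency.* Suppose that $\rho(m)=0$, and that $|m|\ne0$ in case (TR). Proposition 8 applies to every primitive $v$ with $v\cdot m=0$. The corresponding $\rho_v$ are non-negative with sum zero, so they all vanish.

By Proposition 8 again, the coefficients of the $P_j$ stay bounded along an arc tending to a general point of $\Sigma\times v^\perp$. They therefore have no pole along this divisor. So no polar divisor passes through $(f,m)$, and the coefficients are regular at $(f,m)$. Consequently, for $b\in B^\circ$ near $(f,m)$, the fibers $\mathcal C_b$ lie in a fixed compact subset of $\mathcal U$.

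By Lemma 7 (ii), every zero $p$ of $\theta_m$ on $U$ is a limit of points of such fibers. Hence $\varphi_j(p)$ is a root of $P_j(f,m;z)$ for every $j$, and there are finitely many zeros. By compactness, all the points of $\mathcal C_b$ approach these zeros as $b\to(f,m)$. Conservation of multiplicity gives (1).

*Necessity.* Suppose that (1) holds. For $b\in B^\circ$ near $(f,m)$, small balls around the isolated zeros of $\theta_m$ already contain $(-1)^n\chi(U)$ points of $\mathcal C_b$, counted with multiplicity. They therefore contain all of $\mathcal C_b$.

Assume first that we are in case (ESS), or that $|m|\ne0$. For each $v$ with $v\cdot m=0$, apply Proposition 8 at a general point of $v^\perp$ close to $m$. It gives $\rho_v=0$, and so $\rho(m)=0$.

It remains to exclude $|m|=0$ in case (TR). The coefficients of the $P_j$ are bounded near $(f,m)$. So they have no pole along any $\Sigma\times a_E^\perp$ with $a_E\cdot m=0$, and they are regular along all of $\Sigma\times\{m\}$.

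Since $|m|=0$, the form $\theta_m$ does not depend on $f$. Let $p\in U$ be one of its isolated zeros. For each $f'\in\Sigma$ with $f'(p)\ne0$, conservation of multiplicity shows that $\varphi_j(p,f')$ is a root of $P_j(f',m;z)$. By Bertini's theorem, a general form $f_1$ vanishing at $p$ belongs to $\Sigma$: the only base point is $p\in D(h)$, and a general member is smooth there. As $f'\to f_1$, some $\varphi_j(p,f')$ is unbounded. This is impossible for roots of monic polynomials with bounded coefficients.

Finally, the weights for which (1) fails form the union of the hyperplanes $v^\perp$ with $\rho_v>0$, together with $|m|=0$ in case (TR). ∎

*Proof of Corollary 2.* If $|m|\ne0$ and $f$ is a generic linear form, (3) shows that $c(f,m)=\deg\operatorname{grad}(h^m)$. Apply Theorem 1 to $m$ and to $(1,\dots,1)$. If $|m|=0$, note that multiplying by a new variable $x_{n+1}$ changes neither degree. ∎

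*Proof of Proposition 3.* We use standard facts on constructible sheaves, for which see [D2]. The number $c(f,m)$ is lower semicontinuous in $m$ and constant on a dense Zariski open set. Its maximum is therefore attained at a vector of positive integers, and we may assume that $G=h^m$ is a polynomial with zero set $N$.

Consider $G:F\setminus N\to\mathbb C^*$, and let $\mathcal P$ be the perverse cohomology sheaf in degree zero of $RG_*\mathbb C[n]$. The vanishing cycle functors $\phi_t$, in the perverse normalization, are $t$-exact and commute with proper direct images. On a relative compactification of $G$, an isolated critical point is an isolated point of the support of the vanishing cycles. It thus contributes a direct summand to $\phi_t\mathcal P$, of dimension its Milnor number.

Let $\mathcal L$ be a general rank one local system on $\mathbb C^*$. After tensoring with $\mathcal L$, each perverse cohomology sheaf of $RG_*\mathbb C[n]$ has hypercohomology only in degree zero. Hence
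$$\dim H^n(F\setminus N,G^*\mathcal L)=\chi(\mathbb C^*,\mathcal P)=\sum_{t\in\mathbb C^*}\dim\phi_t\mathcal P\ \ge\ c(f,m).$$

Let $j:F\setminus N\to F$ be the inclusion. The local monodromy eigenvalues of $G$ along $F\cap N$ are roots of unity, so $Rj_*G^*\mathcal L=j_!G^*\mathcal L$. The groups $H^*(F,j_!G^*\mathcal L)$ are computed by a finite cochain complex depending algebraically on $\mathcal L$. By semicontinuity, the dimension above is at most the dimension of $H^n(F,j_!\mathbb C)$, which is $b_n(F,F\cap N)$. ∎

**Remark 9.** (a) Take a conic $h_1$, a tangent line $h_2$ and a generic linear $f$ in $\mathbb P^2$. On the minimal resolution one finds the following data.

| | conic | tangent | $f=0$ | $E_1$ | $E_2$ |
|---|---|---|---|---|---|
| $a_E$ | $(1,0)$ | $(0,1)$ | $(-2,-1)$ | $(1,1)$ | $(2,2)$ |
| $\chi(E^\circ)$ | $-1$ | $0$ | $-1$ | $1$ | $-1$ |

So (1) fails exactly when $m_1(m_1+m_2)(2m_1+m_2)=0$. Without the factors $\nu_E$ the two exceptional curves would cancel, and the hyperplane $m_1+m_2=0$ would be missed.

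(b) Take $n=3$, $h=x_0$, $m=1$ and $f=x_0^3+x_0^2x_1+x_1^2x_2$. Then $U$ is the complement in $\mathbb C^3$ of the surface $1+x_1+x_1^2x_2=0$, which is isomorphic to $\mathbb C^*\times\mathbb C$. Hence $(-1)^n\chi(F\setminus N)=-3$, while there are no critical points. So Theorem 1 does not extend to arbitrary $f$ for non-essential arrangements.

## 4. Degeneration of the graph and proof of Theorem 4

From now on we work over $K$. We put $r=\dim V$, allowing $r=1$. Let $W\subset V\times V^*\times\mathbb A^1$ be the closure of
$$\{(x,t\gamma(x),t):x\notin N,\ t\ne0\},$$
and let $W_t$ be its fiber over $t$. Over $\mathbb C$ and for positive weights, this is the degeneration which computes characteristic cycles in [G]. We write $X^\perp\subset V^*$ for the annihilator of $X$.

**Lemma 10.** *The cycle of $W_0$ is $\sum_X\delta_X\,[X\times X^\perp]$, and $\delta_X\ge1$ for every edge $X$.*

*Proof.* Fix $X$, and let $\Omega\subset V$ be the complement of the hyperplanes not containing $X$. Regard $\gamma_X$ as a rational map $V\dashrightarrow X^\perp$. The difference $\beta=\gamma-\gamma_X$ is regular on $\Omega$. The automorphism
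$$(x,y,t)\mapsto(x,y-t\beta(x),t)$$
of $\Omega\times V^*\times\mathbb A^1$ is the identity for $t=0$. It carries $W$ to the analogous variety for $\gamma_X$, which lies in $V\times X^\perp\times\mathbb A^1$.

Applying this to the smallest edge containing a given $x$, we see that $W_0$ is supported on the union of the spaces $X\times X^\perp$. These have dimension $r$, as does every component of $W_0$. The same automorphism, after splitting off the factor $X$, reduces the computation of the multiplicities to the case where $\mathcal A$ is essential and $X=0$.

Choose a dense open set $O\subset V^*$ over which $\gamma$ is finite and flat of degree $\delta_0$, possibly zero. Since $t\gamma(tx)=\gamma(x)$, the map
$$\gamma^{-1}(O)\times\mathbb A^1\to V\times O\times\mathbb A^1,\qquad(x,t)\mapsto(tx,\gamma(x),t)$$
is finite and birational onto the part of $W$ over $O$. (Both are empty if $\delta_0=0$.) Pushing forward the divisor of $t$ gives $\delta_0\,[0\times O]$, as required.

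For the last claim we show, by induction on $r$, that $\gamma$ is dominant when $\mathcal A$ is essential. This is clear for $r=1$. For $r>1$ there are at least two edges $X$ of dimension one, and $\delta_X>0$ for each of them by induction. The formula for $W_0$ shows that the closure of the image of $\gamma$ contains the corresponding hyperplanes $X^\perp$. An irreducible closed set containing two distinct hyperplanes is all of $V^*$. ∎

This also proves Theorem 5 (i).

*Proof of Theorem 4.* Since $e\ne0$ in $K$, the map $f\mapsto df(x)$ is surjective for every $x\ne0$, and the critical scheme is still given by (3). Let $T\subset V\times V^*$ be the graph of $(|m|/e)\,df$. A generic $f$ has the following two properties.

(a) For each edge $X$, the differential of $f|_X$ has no zero on $X\setminus0$.

(b) $T$ meets $W_1$ only at points of the graph of $\gamma$.

Both follow by counting dimensions. For (a), each point of $\mathbb P(X)$ imposes $\dim X$ conditions on $f$. For (b), the complement of the graph in $W_1$ has dimension less than $r$. It has no point with $x=0$, because $\langle y,x\rangle=|m|$ on $W_1$. So each of its points imposes $r$ conditions on $f$.

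The intersection $W\cap(T\times\mathbb A^1)$ is a closed subscheme of $V\times\mathbb A^1$, invariant under $(x,t)\mapsto(\lambda x,\lambda^et)$. By (a) and Lemma 10, its fiber over $t=0$ is supported at $x=0$. By the graded Nakayama lemma it is finite over $\mathbb A^1$. Conservation of number [F, §10.2] gives
$$T\cdot W_1=T\cdot W_0=\sum_X\delta_X\;T\cdot(X\times X^\perp).$$
By (b), the left side is the length of the critical scheme. The number $T\cdot(X\times X^\perp)$ is the length of the scheme $d(f|_X)=0$, which equals $(e-1)^{\dim X}$ by (a). ∎

**Corollary 11.** *If $Z$ is an edge with $m_Z\ne0$, then $\sum_{X\supseteq Z}(-1)^{\operatorname{codim}X}\delta_X=0$.*

*Proof.* Apply Theorem 4 to the hyperplanes containing $Z$. The $e$-th roots of unity act freely on the critical scheme, so $e$ divides its length. Modulo $e$, this length is the stated sum up to sign. As this holds for infinitely many $e$, the sum is zero. ∎

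## 5. Proof of Theorem 5

Over $\mathbb C$, the next lemma follows from [OT2] and the positivity of the beta invariant. We need it in all characteristics.

**Lemma 12.** *Let $S\subset K^I$, with $|I|\ge2$, be a subspace whose matroid of coordinate functions is connected. Then the map*
$$S\times S^\perp\to\Bigl\{m\in K^I:\sum m_i=0\Bigr\},\qquad(a,b)\mapsto(a_ib_i)_i$$
*is dominant.*

*Proof.* The source has dimension $|I|$, so it suffices to find a point at which the fiber has dimension one. The case $|I|=2$ is immediate.

For $|I|>2$, fix $i\in I$. By Tutte's theorem [O, Theorem 4.3.1], the deletion or the contraction of $i$ is connected. Exchanging $S$ and $S^\perp$ if necessary, we may assume that the contraction is. It is represented by $S'=S\cap\{a_i=0\}\subset K^{I\setminus i}$.

Since $i$ is neither a loop nor a coloop, projection identifies $S^\perp$ with $S'^\perp$, and $b_i$ is not identically zero on $S^\perp$. Near a general point of $S'\times S^\perp$, the equation $a_ib_i=0$ forces $a_i=0$. So the fiber there is a general fiber of the map for $S'$, and it has dimension one by induction. ∎

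*Proof of Theorem 5 (ii).* Suppose first that $m_X\ne0$ for all dense $X$. Both $\delta_X$ and $|\mu(X)|$ are multiplicative under products. At dense edges they satisfy the same recursion, by Corollary 11. Hence $\delta_X=|\mu(X)|$ for all $X$.

For arbitrary weights we use the reciprocal plane, as in [PS] and [SSV]. This is the closure $R\subset\mathbb P^{d-1}$ of the set of points $(1/\ell_i(x))_i$, and it is birational to $\mathbb P(V)$. The projective gradient map is the restriction to $R$ of the linear projection $z\mapsto\sum m_iz_i\ell_i$. Let $C_m$ be the center of this projection.

A general linear space containing $C_m$ as a hyperplane meets $R\setminus C_m$ in a scheme of length $\deg\gamma$, contained in the smooth part of $R$. In the refined Bézout theorem [F, Theorem 12.3], each further component of the intersection contributes positively to $\deg R$. Hence
$$\deg\gamma\le\deg R,\quad\text{with equality if and only if }R\cap C_m=\emptyset.\tag{4}$$

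The points of $R$ are exactly those of the form
$$z_i=1/\ell_i(x)\ \text{ for }H_i\supseteq X,\qquad z_i=0\ \text{ otherwise},$$
where $X\ne V$ is an edge and $x$ lies on no hyperplane containing $X$. Indeed, such a point is the limit along $x+\xi/t$, for a general $\xi\in X$. Conversely, suppose that $z_i=\lim1/\ell_i(x(t))$ along a formal arc. Then $z_i\ne0$ exactly when $\ell_i(x(t))$ has no pole. This set of indices is closed under linear dependence, and the limits $1/z_i$ satisfy all the linear relations among the corresponding $\ell_i$.

It follows that $R$ meets $C_m$ if and only if some $\gamma_X$ with $X\ne V$ has a zero. If $\gamma_X(x)=0$, then $\gamma_Z(x)=0$ for each irreducible factor $\mathcal A_Z$ of $\mathcal A_X$, and so $m_Z=\langle\gamma_Z(x),x\rangle=0$. Thus $R\cap C_m=\emptyset$ when no dense edge has weight zero. With the first paragraph and (4), this gives $\deg R=|\mu(0)|$.

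Conversely, let $Z$ be a dense edge with $m_Z=0$. It lies on at least two hyperplanes, since the weights are non-zero. By Lemma 12, a general weight $m'$ with $m'_Z=0$ satisfies $m'_i=b_i\ell_i(x)$ for all $H_i\supseteq Z$, for some $x$ and some relation $\sum_{H_i\supseteq Z} b_i\ell_i=0$. Then $x$ is a zero of the map $\gamma_Z$ for $m'$, so $R$ meets $C_{m'}$. As $R$ is projective, this is a closed condition on $m'$. It therefore holds for $m$, and the inequality in (4) is strict. ∎

For (iii) we need a classical fact on plane foliations.

**Lemma 13.** *Let $\mathcal A$ be essential, with $r=3$ and $|m|=0$. Write the projective gradient map as $(A_0:A_1:A_2)$, with coprime forms $A_j$ of degree $a$. Then $\deg\gamma=a-1$.*

*Proof.* We have $\sum x_jA_j=0$. So the fiber over a general line $\Lambda\subset\mathbb P^2$ lies in $\Lambda$. It is the zero scheme of the restriction of $\sum A_jdx_j$, which is a section of $\Omega^1_\Lambda(a+1)=\mathcal O_\Lambda(a-1)$. ∎

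*Proof of Theorem 5 (iii).* In rank one the degree is $1$. For $k$ hyperplanes in rank two with non-zero total weight, it is $k-1$ by Corollary 11. In rank two with total weight zero it is $1$, because $\langle\gamma(x),x\rangle=0$ identifies the projective map with $x\mapsto x^\perp$. Degrees multiply under products. It remains to show that if $\gamma$ is birational, then $\mathcal A$ has no irreducible factor of rank at least three.

*Step 1: the inverse $\psi$ of $\gamma$ is the gradient map of a weighted arrangement in $V^*$.* We start from the Legendre transform, compare [EKP]. Put $g_i=\ell_i\circ\psi$. Differentiating $\langle y,\psi(y)\rangle=|m|$ and factoring the $g_i$, we get
$$\langle dy,\psi(y)\rangle=-\sum_i m_i\frac{dg_i}{g_i}=\sum_jn_j\frac{dG_j}{G_j},$$
with pairwise non-proportional irreducible polynomials $G_j$ and $n_j\in K^*$.

By homogeneity, $W$ is also the closure of the set of points $(t\psi(y),y,t)$. Put $t=G_j(y)$ and specialize $y$ to a general point $y_0$ of $G_j=0$. This gives
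$$\bigl(n_j\,dG_j(y_0),\,y_0\bigr)\in W_0 ,$$
and the first entry is non-zero. By Lemma 10, $y_0\in X^\perp$ for some edge $X\ne0$. So $G_j$ is a linear form, and $\psi$ is the gradient map of the arrangement $\mathcal A^\vee$ defined by the $G_j$, with weights $n_j$.

*Step 2: the lattice is modular.* The arrangements $\mathcal A$ and $\mathcal A^\vee$ have the same variety $W$, up to exchanging $V$ and $V^*$. Apply Lemma 10 to both. Since all the multiplicities are positive, $X\mapsto X^\perp$ is a bijection $L(\mathcal A)\to L(\mathcal A^\vee)$, and it preserves the numbers $\delta$.

The edges of $\mathcal A^\vee$ are closed under intersection. Hence those of $\mathcal A$ are closed under sum, and $L(\mathcal A)$ is modular. Moreover, if $\dim X=1$, then $X^\perp$ is a hyperplane of $\mathcal A^\vee$, so $\delta_X=1$. Repeating this argument for $\mathcal A_X$ shows that $\delta_X=1$ for every edge.

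*Step 3: reduction to a finite plane.* By Birkhoff's theorem [O, Proposition 6.9.1], a connected simple modular matroid of rank at least three is a finite projective geometry. Suppose $\mathcal A$ has such a factor. Replacing $\mathcal A$ by a suitable $\mathcal A_X$, we may assume that $r=3$, that $\deg\gamma=1$, and that the $\ell_i$ form a projective subplane of $\mathbb P(V^*)$ of finite order $q\ge2$.

The coordinates of this subplane, in a frame contained in it, form a subfield of $K$ with $q$ elements. This ends the proof in characteristic zero. In positive characteristic it shows that $q=0$ in $K$.

Each edge $X$ of codimension two lies on $q+1\ge3$ hyperplanes and has $\delta_X=1$. By the rank two computation, $m_X=0$. Summing over the $q+1$ such edges contained in $H_1$ gives
$$0=|m|+qm_1=|m|.$$

*Step 4: the contradiction.* By Lemma 13 the gradient map is given by coprime quadrics $A=(A_0,A_1,A_2)$ with $\sum x_jA_j=0$. Exactness of the Koszul complex gives $A(x)=x\times\Theta x$ for a linear map $\Theta$.

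The map $\gamma$ has a pole along $H_i$ with residue $m_i\ell_i$. So at a general $x\in H_i$, the covector $A(x)$ is a non-zero multiple of $\ell_i$. Since it annihilates $\Theta x$, we get $\Theta H_i\subset H_i$. Thus every $\ell_i$ is an eigenvector of the transpose of $\Theta$. As $\mathcal A$ is essential and irreducible, $\Theta$ is scalar. Then $A=0$, a contradiction. ∎

**Remark 14.** Over $\mathbb C$, for $a\ne0,1$, consider the six weighted lines given by
$$\frac{(x-z)(x-az)(y-z)(y-az)}{x^2y^2}.$$
They have two triple points and nine double points, so the weighted lattice does not depend on $a$. Put $p(x)=x(x-z)(x-az)$ and $\lambda(x)=(1+a)x-2az$. The gradient map is
$$\bigl(z\lambda(x)p(y)\ :\ z\lambda(y)p(x)\ :\ -x\lambda(x)p(y)-y\lambda(y)p(x)\bigr).$$
These quintics are coprime for $a\ne-1$. For $a=-1$ their greatest common divisor is $z$. By Lemma 13 the degree is $4$ in the first case and $3$ in the second.

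Multiplying by a fourth variable gives examples with $|m|=1$. By Theorem 4, their numbers of critical points on a generic Milnor fiber of degree $e$ differ by $e$. So for a generic $f$, the weighted lattice decides whether (1) holds, but it does not determine the number of critical points when (1) fails.

## REFERENCES

[Bi] R. Bignalet-Cazalet: Plane polar Cremona maps of arbitrarily large degree in positive characteristic, arXiv:1910.01202.

[Br] A. Bruno: On homaloidal polynomials, arXiv:math/0403328.

[CHKS] F. Catanese, S. Hoşten, A. Khetan, B. Sturmfels: The maximum likelihood degree, Amer. J. Math. 128 (2006), 671–697.

[D1] A. Dimca: Arrangements, Milnor fibers and polar curves, arXiv:math/0011073.

[D2] A. Dimca: Sheaves in Topology, Universitext, Springer, 2004.

[DP] A. Dimca, S. Papadima: Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements, Ann. of Math. 158 (2003), 473–507.

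[EKP] P. Etingof, D. Kazhdan, A. Polishchuk: When is the Fourier transform of an elementary function elementary?, Selecta Math. 8 (2002), 27–66.

[F] W. Fulton: Intersection Theory, second edition, Springer, 1998.

[FK] J. Franecki, M. Kapranov: The Gauss map and a noncompact Riemann–Roch formula for constructible sheaves on semiabelian varieties, Duke Math. J. 104 (2000), 171–180.

[FP] T. Fassarella, J. V. Pereira: On the degree of polar transformations. An approach through logarithmic foliations, Selecta Math. 13 (2007), 239–252.

[G] V. Ginsburg: Characteristic varieties and vanishing cycles, Invent. Math. 84 (1986), 327–402.

[H] J. Huh: The maximum likelihood degree of a very affine variety, Compositio Math. 149 (2013), 1245–1266.

[J] Z. Jelonek: The set of points at which a polynomial map is not proper, Ann. Polon. Math. 58 (1993), 259–266.

[LMW] D. T. Lê, F. Michel, C. Weber: Courbes polaires et topologie des courbes planes, Ann. Sci. École Norm. Sup. 24 (1991), 141–169.

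[M] Ph. Maisonobe: Filtration relative, l'idéal de Bernstein et ses pentes, preprint, 2016.

[O] J. Oxley: Matroid Theory, second edition, Oxford University Press, 2011.

[OT1] P. Orlik, H. Terao: Arrangements and Milnor fibers, Math. Ann. 301 (1995), 211–235.

[OT2] P. Orlik, H. Terao: The number of critical points of a product of powers of linear functions, Invent. Math. 120 (1995), 1–14.

[PS] N. Proudfoot, D. Speyer: A broken circuit ring, Beiträge Algebra Geom. 47 (2006), 161–166.

[SSV] R. Sanyal, B. Sturmfels, C. Vinzant: The entropic discriminant, Adv. Math. 244 (2013), 678–707.

[SV] A.-L. Sattelberger, R. van der Veer: Maximum likelihood estimation from a tropical and a Bernstein–Sato perspective, Int. Math. Res. Not., doi:10.1093/imrn/rnac016; arXiv:2101.03570.
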